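\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cp}{{\mathbb C}_p}
\newcommand{\MA}{{\rm MA}(\aleph_1)}

\title{Every Product of Strongly Polar Spaces Is Strongly Polar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show in ZFC that, over a non-archimedean valued field, every product
of strongly polar spaces is strongly polar. So is every space in which
countably many strongly polar subspaces have a dense sum. Over $\Cp$ the
corresponding statement for extensions is undecidable. It follows from
$\MA$, and consistently it fails for a Banach space with a strongly polar
quotient by a line.
\end{abstract}

\section{Introduction}

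The Hahn--Banach theorem holds over a complete non-archimedean field
exactly when the field is spherically complete \cite{In}. Many important
fields, $\Cp$ among them, are not spherically complete, and over these
one has to single out the spaces in which some part of the theorem
survives. (Throughout, $K$ is a complete non-archimedean field with a
dense valuation. This includes every field which is not spherically
complete. Seminorms satisfy the strong triangle inequality, and a {\em
space} is a locally convex space over $K$, not necessarily Hausdorff.)
A seminorm $q$ is {\em polar} if it is the supremum of the $|f|$, where
$f$ ranges over the linear functionals with $|f|\le q$. Following
Schikhof \cite{Sch}, a space is {\em polar} if its topology is given by
polar seminorms and {\em strongly polar} if all its continuous seminorms
are polar. The strongly polar spaces are those in which the Hahn--Banach
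theorem holds up to a factor $1+\varepsilon$. The two classes differ. If
$K$ is not spherically complete, then $\ell^\infty$ is polar, while
$\ell^\infty/c_0$ has no non-zero continuous functional. The books
\cite{PS} and \cite{vR} are references for this background.

The standard examples of strongly polar spaces are the spaces of countable
type. (The {\em type} of a seminorm $q$ is the least infinite cardinal
$\lambda$ such that a set of size at most $\lambda$ has a $q$-dense
linear span. A space is of {\em countable type} if all its continuous
seminorms have type $\aleph_0$.) The polar spaces and the spaces of
countable type are both closed under products. Whether the intermediate
class of strongly polar spaces is closed under products is an old
question of the theory (see \cite{Sch} and \cite[Chapter 4]{PS}). We know
of no published answer, even for two Banach spaces. The difficulty is
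that a continuous seminorm on $E\times F$ need not be comparable to the
maximum of its restrictions to the factors.

We will show that the answer is yes, over every $K$ and with no
set-theoretic hypothesis. The proof is short. Most of the paper concerns
how far the result extends. We characterize the strongly polar extensions
of strongly polar spaces, and we show that over $\Cp$ it is independent
of ZFC whether all such extensions are strongly polar. The spaces which
arise here are not of countable type, so the product theorem cannot be
reduced to the known case. For tensor products our result is partial.
We prove that $E\otimes F$ is strongly polar for strongly polar Banach
spaces $E,F$ unless both have type $\aleph_1$. We settle that last case
only under $\MA$ and for separable $K$.

Since the valuation is dense, $q$ is polar if and only if
\begin{quote}
$(*)$ whenever $q(x)>0$ and $c>1$, there is a linear functional $f$ with
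$f(x)=1$ and $|f|\le c\,q/q(x)$.
\end{quote}
It is enough to check $(*)$ for $x$ in a $q$-dense set. We collect the
other elementary facts that we need.

\begin{proposition}\label{basic}
\begin{enumerate}
\item Subspaces and continuous linear images of strongly polar spaces are
strongly polar.
\item A seminorm $q$ is polar if its restriction to some $q$-dense
subspace is polar.
\item If $B$ is a strongly polar subspace of $X$ and $x\in X$, then
$B+Kx$ is strongly polar.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be a continuous seminorm on a subspace $D$, and let $q$ be a
continuous seminorm on the whole space with $s\le q$ on $D$. Then
$\inf_{y\in D}\max(s(y),q(x-y))$ is a continuous extension of $s$. This
gives (1) for subspaces. For images, pull the seminorm back and note
that the functionals below it vanish on the kernel. Part (2) follows by
extending functionals by continuity.

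For (3), let $s$ be a continuous seminorm on $B+Kx$. If
$\dist_s(x,B)=0$, use (2). Otherwise, given $c>1$, subtract an element of
$B$ from $x$ so that $s(x)\le c\dist_s(x,B)$. The seminorm
$s'(b+\lambda x)=\max(s(b),|\lambda|s(x))$ is polar, and
$s'/c\le s\le s'$. As $c$ is arbitrary, $s$ is polar.
\end{proof}

\section{Proofs}

The positive results of this section all come from one extension lemma.

\begin{lemma}\label{main}
Let $q$ be a continuous seminorm on $X$. Let $A$ be any subspace of $X$,
and let $B_0,B_1,\ldots$ be strongly polar subspaces such that
$A+\sum_nB_n$ is $q$-dense. If $f$ is a linear functional on $A$ with
$|f|\le q$ and $c>1$, then $f$ has a linear extension $\hat f$ to $X$
with $|\hat f|\le cq$.
\end{lemma}

Before proving it we derive the main theorems.

\begin{theorem}\label{product}
Every product of strongly polar spaces is strongly polar. Hence so is
every projective limit of strongly polar spaces.
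\end{theorem}

\begin{theorem}\label{sum}
If countably many strongly polar subspaces of $X$ have a dense sum, then
$X$ is strongly polar. If $E$ is strongly polar and $F$ is of countable
type, then $E\otimes F$ is strongly polar.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{product} and \ref{sum}]
Suppose that $q$ is continuous and that countably many strongly polar
subspaces have a $q$-dense sum. If $q(x)>0$, apply Lemma~\ref{main} to
the seminorm $q/q(x)$, the line $A=Kx$ and the functional with $f(x)=1$.
This gives $(*)$, so $q$ is polar. The first part of Theorem~\ref{sum}
follows.

A continuous seminorm $q$ on $\prod_{i\in I}E_i$ depends on only finitely
many coordinates. The sum of the corresponding factors is therefore
$q$-dense, and $q$ is polar. A projective limit is a subspace of a
product.

Finally, a continuous seminorm $q$ on $E\otimes F$ (with the usual
projective topology) satisfies $q(x\otimes y)\le q_1(x)q_2(y)$ for some
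continuous $q_1,q_2$. Choose $y_n$ with a $q_2$-dense span. The subspaces
$E\otimes y_n$ are continuous images of $E$, and their sum is $q$-dense.
\end{proof}

In the proof of the lemma we replace $q$ by the distance to the kernel of
$f$. This device is used in \cite{Sch} to obtain the extension property
of a strongly polar space. What we add is that the new seminorm has to be
polar only on a small subspace.

\begin{proof}[Proof of Lemma \ref{main}]
We first extend $f$ to $A+B$ for a single strongly polar subspace $B$.
We may assume that $f\neq0$. Choose $x\in A$ with $f(x)=1$, let
$N=\ker f$, and put $\bar q(y)=\dist_q(y,N)$. Then $\bar q\le q$, so
$\bar q$ is continuous. Also $\bar q(x)\ge1$, because
$q(x+z)\ge|f(x+z)|=1$ for $z\in N$.

By Proposition~\ref{basic}(3) the restriction of $\bar q$ to $B+Kx$ is
polar. So there is a functional $g$ on $B+Kx$ with $g(x)=1$ and
$|g|\le c\bar q$. Since $\bar q$ vanishes on $N$, the functional $g$
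vanishes on $N\cap(B+Kx)$. Now $A+B=N+(B+Kx)$, and we may define
$\hat f(z+y)=g(y)$ for $z\in N$ and $y\in B+Kx$. This extends $f$, and
$$|\hat f(z+y)|\le c\bar q(y)=c\bar q(z+y)\le cq(z+y).$$

In general, choose $c_n>1$ with $\prod_nc_n\le c$. Extend $f$ over
$B_0,B_1,\ldots$ in turn, losing a factor $c_n$ at step $n$, and then
extend to $X$ by continuity.
\end{proof}

A product is a split extension. For arbitrary extensions there is the
following criterion.

\begin{theorem}\label{criterion}
Suppose that $D$ is a subspace of $X$ and that $D$ and $X/D$ are strongly
polar. Then $X$ is strongly polar if and only if every continuous
functional on $D$ extends to a continuous functional on $X$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{main} with $A=D$ and $B_n=X$. For the
converse let $q$ be continuous, $q(x)>0$ and $c>1$. By
Proposition~\ref{basic}(3) there is a functional $f$ on $D+Kx$ with
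$f(x)=1$ and $|f|\le cq/q(x)$. Let $N=D\cap\ker f$.

We claim that $X/N$ is strongly polar. This is clear if $N=D$. Otherwise
choose $y\in D$ with $f(y)=1$, and a continuous extension $g$ of
$f|_D$ to $X$. The map $z\mapsto z-g(z)y+N$ is continuous and vanishes on
$D$. Its range is thus a continuous image of $X/D$, and together with
$y+N$ it spans $X/N$. Proposition~\ref{basic} gives the claim.

It follows that $\bar q=\dist_q(\cdot,N)$ is polar. Since
$\bar q(x)\ge q(x)/c$ and $\bar q\le q$, some functional $h$ has $h(x)=1$
and $|h|\le c^2q/q(x)$.
\end{proof}

One would like to drop the condition on functionals. This cannot be done
in ZFC, even when $D$ is a line. For the rest of the section $K_0$ is a
countable field with a dense non-archimedean valuation, and $K$ is its
completion, computed in whichever model we are working. For $K=\Cp$ take
$K_0$ to be the algebraic closure of $\mathbb Q$.

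\begin{theorem}\label{counter}
There is a c.c.c.\ poset of size $\aleph_1$ which forces the following.
There are a Banach space $X$ over $K$ and a non-zero $e\in X$ such that
$X/Ke$ is strongly polar of type $\aleph_1$, and every continuous
functional on $X$ vanishes at $e$. In particular $X$ is not polar.
\end{theorem}

We force with finite-dimensional approximations to the space, as is done
for real Banach spaces in \cite{LT}. Let $O$ be the valuation ring of
$K_0$. Let $V$ be the $K_0$-vector space with basis
$\{x_\alpha:\alpha<\omega_1\}$, and for $a\subseteq\omega_1$ let $V_a$ be
the span of $\{x_\alpha:\alpha\in a\}$. For finite $a$, a {\em lattice}
in $V_a$ is a finitely generated $O$-submodule $L$ which spans $V_a$.
Finitely generated torsion-free $O$-modules are free. So $L$ is free, and
its intersection with any subspace is a direct summand of $L$. The {\em
norm of $L$} is the maximum norm with respect to a basis of $L$. Its unit
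ball is $L$.

A condition $p$ consists of a finite set $a_p\subseteq\omega_1$, a
lattice $L_p$ in $V_{a_p}$ with norm $N_p$, a linear map
$\chi_p\colon V_{a_p}\to K_0$, and finitely many linear maps on $V_{a_p}$
called {\em promises}. The promises are of two kinds, and their norms are
computed from $N_p$.
\begin{enumerate}
\item[(a)] For each $\alpha\in a_p$ there is a promise
$f_\alpha\colon V_{a_p}\to K_0$ with label $\alpha$. It satisfies
$f_\alpha(x_\alpha)=1$, vanishes on $V_{a_p\cap\alpha}$, and has
$\|f_\alpha\|<2$.
\item[(b)] For finitely many $(\gamma,k)\in a_p\times\omega$ there is a
promise $P_{\gamma,k}$ with label $(\gamma,k)$. It is a projection onto
$V_{a_p\cap\gamma}$ with $\|P_{\gamma,k}\|<1+2^{-k}$.
\end{enumerate}
We call $2$, respectively $1+2^{-k}$, the {\em bound} of the promise, and
$\alpha$, respectively $\gamma$, its {\em ordinal}. We put $r\le p$ if
$a_p\subseteq a_r$, $L_p\subseteq L_r$, each promise of $p$ is the
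restriction of the promise of $r$ with the same label, and
$|\chi_r-\chi_p|\le N_p$ on $V_{a_p}$. Note that norms may decrease when
a condition is extended.

Any new ordinal $\alpha$ can be added to a condition. Use the lattice
$L_p\oplus Ox_\alpha$ and let $f_\alpha$ be the new coordinate
functional. Let each $P_{\gamma,k}$ with $\gamma>\alpha$ fix $x_\alpha$,
and let $\chi_p$ and all other old promises send $x_\alpha$ to $0$. Any
new label $(\gamma,k)$ with $\gamma\in a_p$ can also be added, by
projecting along a complement of $L_p\cap V_\gamma$ in $L_p$.

We next describe how conditions are amalgamated. Consider pairs
$(p_\xi,u_\xi)$, for $\xi$ in an uncountable subset of $\omega_1$, where
$p_\xi$ is a condition and $u_\xi\in V_{a_{p_\xi}}$. Call such a family
{\em regular} if
\begin{itemize}
\item $a_{p_\xi}=R\cup t_\xi$, where $R\subseteq\xi$, and
$R<t_\xi<t_\eta$ for $\xi<\eta$;
\item the order isomorphisms between the sets $a_{p_\xi}$ carry the
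conditions, and the vectors $u_\xi$, to one another.
\end{itemize}
There are only countably many isomorphism types of pairs. So by the
$\Delta$-system lemma every uncountable family has a regular subfamily.
The members of a regular family have a common restriction $p_*$ to $V_R$.
Its lattice is $L_*=L_{p_\xi}\cap V_R$, and its promises are those whose
ordinal is in $R$. This is a condition, and if all $p_\xi\le p$ then
$p_*\le p$. Write $L_{p_\xi}=L_*\oplus C_\xi$, where the $C_\xi$
correspond under the isomorphisms.

Let $r\le p_*$. Choose finitely many members of the family, renamed
$p_1,p_2,\ldots$, with $a_r<t_1<t_2<\cdots$. On the span of $V_{a_r}$ and
the $V_{a_{p_i}}$ put
$$L^0=L_r\oplus C_1\oplus C_2\oplus\cdots.$$
Let $\chi^0$ be $\chi_r$ on $V_{a_r}$ and $\chi_{p_i}$ on $C_i$. For each
label occurring in $r$ or in some $p_i$, define a map $\Phi^0$ as
follows.
\begin{enumerate}
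\item[(i)] If the label occurs in $p_*$, use the promise of $r$ on
$V_{a_r}$ and that of $p_i$ on $C_i$.
\item[(ii)] For any other label of $r$, use the promise of $r$ on
$V_{a_r}$ and $0$ on every $C_i$.
\item[(iii)] If the ordinal of the label is in $t_i$, use the promise of
$p_i$ on $C_i$, and $0$ on $C_l$ for $l>i$. On $V_{a_r}$, and on $C_l$
for $l<i$, use $0$ for a promise of kind (a) and the identity for a
promise of kind (b).
\end{enumerate}
Each $\Phi^0$ extends the given promises with its label and satisfies the
algebraic requirements in (a) or (b). Let $M(\Phi)$ be the maximum of $1$
and the norms of those given promises. Evaluating on the summands of
$L^0$ shows that $\|\Phi^0\|\le M(\Phi)$, which is less than the bound.
Also $\chi^0-\chi_{p_i}$ vanishes on $C_i$ and maps $L_*$ into $O$. We
have therefore defined a common extension of $r$ and the $p_i$. Taking
$r=p_*$ shows that the poset is c.c.c.

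The strict inequalities in (a) and (b) leave a little room. The next
lemma uses this room many times in succession.

\begin{lemma}\label{amalgam}
Let $(p_\xi,u_\xi)$ be a regular family in which $u_\xi$ has
$N_{p_\xi}$-distance at least $1$ from $V_R$. Let $r\le p_*$, and let
$d\in L_r$ be annihilated by the promises of $r$ whose labels occur in
$p_*$. Then for each $\varepsilon>0$ there are members
$(p_1,u_1),\ldots,(p_{2n},u_{2n})$ of the family, a common extension $r'$
of $r,p_1,\ldots,p_{2n}$, and a vector
$$m=\sum_{j=1}^n\lambda_j(u_{2j}-u_{2j-1}),\qquad\lambda_j\in O,$$
such that $N_{r'}(d-m)<\varepsilon$ and $\chi_{r'}(m)=1$.
\end{lemma}

\begin{proof}
The numbers $M(\Phi)$ depend only on $r$ and the isomorphism type of the
family. Choose $\tau\in K_0$ with $0<|\tau|<1$ so that each
$M(\Phi)/|\tau|$ is still less than the bound of $\Phi$. Choose $n\ge1$
with $|\tau|^n<\varepsilon$, and form the amalgam above with $2n$ members
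of the family.

Write $u_i=y+\beta v_i$, where $y\in V_R$ and $\beta\in K_0$ do not
depend on $i$, and the $v_i\in C_i$ are corresponding vectors of norm
$1$. By hypothesis $|\beta|\ge1$. Put $w_j=v_{2j}-v_{2j-1}$. Choose a
functional $h_j$ which maps $L^0$ into $O$, vanishes on $V_{a_r}$ and on
$C_l$ for $l\ne2j$, and has $h_j(v_{2j})=1$. Define
$$b_0=d,\qquad b_j=(b_{j-1}-w_j)/\tau,\qquad
L'=L^0+Ob_1+\cdots+Ob_n,\qquad\chi'=\chi^0+h_1,$$
and let $m=\sum_{j=1}^n\tau^{j-1}w_j$. This has the required form, with
$\lambda_j=\tau^{j-1}/\beta$, and $d-m=\tau^nb_n$. Since $\chi^0(w_j)=0$
for all $j$, we have $\chi'(m)=1$. Since $h_1(L^0)\subseteq O$, the map
$\chi'$ meets the requirements for extending $r$ and the $p_i$.

It remains to supply promises for $L'$. Sizes of vectors are now measured
in the norm of $L'$. In case (i), $\Phi^0(d)=0$ by hypothesis. Also
$\Phi^0(w_j)=0$, because the isomorphisms fix $V_R$. So $\Phi^0$
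annihilates every $b_j$, and we keep it.

In case (ii) put $j=0$, and in case (iii) put $j=\lceil i/2\rceil$. Then
$\Phi^0(w_l)=0$ for $l>j$, while for $l<j$ the value $\Phi^0(b_l)$ is $0$
or $b_l$. It follows that $\Phi^0(b_j)$ has size at most
$M(\Phi)/|\tau|$. If $j=n$ put $\Phi'=\Phi^0$, and otherwise put
$$\Phi'(v)=\Phi^0(v)+h_{j+1}(v)\,\Phi^0(b_j).$$
The functional $h_{j+1}$ vanishes on $V_{a_r}$ and on
$C_1,\ldots,C_{2j}$. So $\Phi'$ still extends the given promise and
satisfies its algebraic requirements, and $\Phi'(b_l)=\Phi^0(b_l)$ for
$l\le j$. If $j<n$, then $\Phi'(w_{j+1})=\Phi'(b_j)$ and $\Phi'(w_l)=0$
for $l>j+1$. Hence $\Phi'(b_l)=0$ for all $l>j$. Thus $\Phi'$ has size at
most $M(\Phi)/|\tau|$ on $L^0$ and on every $b_l$, and its norm is less
than its bound. These data form the required condition $r'$.
\end{proof}

Now let $G$ be generic, and put $\|v\|=\inf_{p\in G}N_p(v)$ for $v\in V$.
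The promises in $G$ combine to maps $f_\alpha$ and $P_{\gamma,k}$ defined
on all of $V$, with $\|f_\alpha\|\le2$ and
$\|P_{\gamma,k}\|\le1+2^{-k}$. In particular
$\dist(x_\alpha,V_\alpha)\ge1/2$. So $\|\cdot\|$ is a norm, and the
completion $E$ of $V$ is a Banach space over $K$ of type $\aleph_1$. For
a finite set $\Sigma$ of labels, let $Z_\Sigma\subseteq V$ be the common
kernel of the corresponding maps. Each of these maps has countable range,
so $V/Z_\Sigma$ is countable.

\begin{lemma}\label{hull}
In the extension, suppose that $u_\xi\in V$ and
$\dist(u_\xi,V_\xi)\ge1$ for all $\xi<\omega_1$. Then there is a finite
$\Sigma$ such that every $d\in Z_\Sigma$ with $\|d\|<1$ lies in the
closure of the $O$-module generated by the $u_\xi$.
\end{lemma}

\begin{proof}
Let $p$ force the hypothesis. Choose $p_\xi\le p$ which decides $u_\xi$
and contains its support, and pass to a regular family. Since $p_\xi$
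forces $\|\cdot\|\le N_{p_\xi}$ and $R\subseteq\xi$, the distance
hypothesis of Lemma~\ref{amalgam} holds. Let $\Sigma$ be the set of
labels of $p_*$. If $r\le p_*$ forces that $d\in Z_\Sigma$ and
$\|d\|<1$, we can extend $r$ so that $d\in L_r$. For any
$\varepsilon>0$, Lemma~\ref{amalgam} then gives a further extension which
forces $d$ to be within $\varepsilon$ of the module. So $p_*$, which
extends $p$, forces the conclusion.
\end{proof}

\begin{lemma}\label{Epolar}
$E$ is strongly polar.
\end{lemma}

\begin{proof}
Let $q$ be a continuous seminorm on $E$. Let $\rho$ be the infimum of
those $t>0$ such that $q\le t\|\cdot\|$ on some $Z_\Sigma$. There are two
cases.

Suppose first that $\rho=0$. Given $n$, choose $\Sigma$ with
$q\le2^{-n}\|\cdot\|$ on $Z_\Sigma$. In each coset of $Z_\Sigma$ choose
countably many vectors whose norms are coinitial among the norms in that
coset. For every $v\in V$ some chosen $y$ has $v-y\in Z_\Sigma$ and
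$\|y\|\le\|v\|$, so that $q(v-y)\le2^{-n}\|v\|$. The vectors chosen for
all $n$ form a countable $q$-dense set. Hence $q$ is polar.

Suppose next that $\rho>0$, and fix $c>1$. We claim that for some
$\delta<\omega_1$,
\begin{equation}\label{lower}
\rho\dist(u,V_\delta)\le c\,q(u)\qquad\mbox{for all }u\in V.
\end{equation}
If not, then after multiplying by scalars we find, for every $\xi$, a
vector $u_\xi$ with $\dist(u_\xi,V_\xi)\ge1$ and $q(u_\xi)\le\rho/c$. By
Lemma~\ref{hull}, $q\le\rho/c$ on the open unit ball of some $Z_\Sigma$.
As the valuation is dense, $q\le(\rho/c)\|\cdot\|$ on $Z_\Sigma$. This
contradicts the definition of $\rho$.

Let $x\in V$ with $q(x)>0$. Increasing $\delta$ preserves (\ref{lower}),
so assume that $x\in V_\delta$. Choose $\Sigma$ such that
$q\le c\rho\|\cdot\|$ on $Z_\Sigma$ and $\Sigma$ contains a label
$(\delta,k)$ with $1+2^{-k}\le c$. Let $z\in Z_\Sigma$. For every
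$y\in V_\delta$ we have $z=(1-P_{\delta,k})(z+y)$, so
$\|z\|\le c\dist(z,V_\delta)$. Therefore, for $y\in V_\delta$,
$$q(z)\le c\rho\|z\|\le c^2\rho\dist(z+y,V_\delta)\le c^3q(z+y),$$
and so $q(y)\le c^3q(z+y)$. By continuity this holds for $y\in Kx$ and
$z$ in the closure $Z$ of $Z_\Sigma$ in $E$. Thus $f(z+\lambda x)=\lambda$
defines a functional on $Z+Kx$ with $|f|\le c^3q/q(x)$. The sum of $Z$
and countably many lines is dense in $E$. By Lemma~\ref{main}, $f$
extends to $E$ with $|f|\le c^4q/q(x)$. This proves $(*)$.
\end{proof}

We can now finish the construction. The last step adapts an argument
which Mekler and Shelah \cite{MS} use to show that a generic homomorphism
has no lifting. A supposed lifting takes nearly equal values on
uncountably many elements, and a suitable condition makes the generic
object distinguish them.

\begin{proof}[Proof of Theorem \ref{counter}]
For $(v,\mu)\in V\oplus K_0$ put
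$$\|(v,\mu)\|=\inf_{p\in G}\max\bigl(N_p(v),|\mu-\chi_p(v)|\bigr).$$
By the definition of the ordering, the maximum does not increase when $p$
is extended. We have $\|(0,\mu)\|=|\mu|$ and
$\inf_\mu\|(v,\mu)\|=\|v\|$. So this is a norm. Let $X$ be the completion
and let $e=(0,1)$. Then $X/Ke$ is isometric to $E$, which is strongly
polar by Lemma~\ref{Epolar}.

Suppose that $p$ forces that $\varphi$ is a functional on $X$ with
$\varphi(e)=1$ and $\|\varphi\|\le C$, where $C$ is a positive integer.
Fix $\pi\in K_0$ with $0<|\pi|\le1/2$, and put $u_\xi=x_\xi/\pi$. Choose
$p_\xi\le p$ with $\xi\in a_{p_\xi}$, and $\mu_\xi\in K_0$, so that
$p_\xi$ forces $|\varphi(u_\xi,0)-\mu_\xi|<1$. Pass to a regular family
on which $\mu_\xi$ is constant. The promise $f_\xi$ shows that $u_\xi$
has $N_{p_\xi}$-distance at least $1$ from $V_R$.

Apply Lemma~\ref{amalgam} with $r=p_*$, $d=0$ and $\varepsilon=1/C$. The
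resulting $r'$ forces $|\varphi(m,0)|<1$, since $m$ is an $O$-linear
combination of differences of the $u_i$. Hence it forces
$|\varphi(m,1)|=1$. But $N_{r'}(m)<1/C$ and $\chi_{r'}(m)=1$, so $r'$
also forces $\|(m,1)\|<1/C$. This is a contradiction.
\end{proof}

\section{Extensions may preserve strong polarity}

We return to an arbitrary $K$ and show that the type $\aleph_1$ in
Theorem~\ref{counter} is the only source of trouble. Call a cardinal
$\lambda$ {\em good} if every seminorm of type at most $\lambda$, on any
vector space over $K$, is polar. By Theorem~\ref{sum}, $\aleph_0$ is
good. We will use Hajnal's set mapping theorem \cite{Ha} in the following
form. If $\lambda>\aleph_1$ and $g(\alpha)$ is a countable subset of
$\lambda\setminus\{\alpha\}$ for each $\alpha<\lambda$, then there is
$A\subseteq\lambda$ of size $\lambda$ with $g(\alpha)\cap A=\emptyset$
for all $\alpha\in A$.

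\begin{lemma}\label{large}
If a strongly polar space has a continuous seminorm $q$ of type
$\lambda>\aleph_1$, then $\lambda$ is good.
\end{lemma}

\begin{proof}
All distances refer to $q$. Choose vectors $x_\alpha$ ($\alpha<\lambda$)
with $r_\alpha=\dist(x_\alpha,[\alpha])>0$, where $[S]$ denotes the span
of $\{x_\beta:\beta\in S\}$. By recursion choose countable sets
$g(\alpha)\subseteq\alpha$ such that
$\dist(x_\alpha,[g(\alpha)])=r_\alpha$, and
$g(\beta)\subseteq g(\alpha)$ whenever $\beta\in g(\alpha)$. Take $A$
from Hajnal's theorem and let $H=\bigcup_{\alpha\in A}g(\alpha)$. Then
$H\cap A=\emptyset$, and $g(\gamma)\subseteq H$ for all $\gamma\in H$.

Let $\alpha\in A$ and $x\in[\alpha+1]$. We show by induction on
$\gamma\ge\alpha$ that
$\dist(x,[H\cap\gamma])=\dist(x,[H\cap\alpha])$. The only step which
needs an argument is from $\gamma$ to $\gamma+1$, where $\gamma\in H$ and
so $\gamma>\alpha$. For $y\in[H\cap\gamma]$ and $\mu\in K$ we have
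$q(x-y-\mu x_\gamma)\ge|\mu|r_\gamma$. Given $c>1$, choose
$z\in[g(\gamma)]$ with $q(x_\gamma-z)\le cr_\gamma$. Then
$y+\mu z\in[H\cap\gamma]$ and
$q(x-y-\mu z)\le c\,q(x-y-\mu x_\gamma)$. This completes the induction.

Put $\bar q=\dist(\cdot,[H])$, and let $x=\sum\mu_\beta x_\beta$ be a
finite sum over $A$ with largest index $\alpha$. We have just shown that
$\bar q(x)\ge|\mu_\alpha|r_\alpha$. Since $\bar q(x_\alpha)\le r_\alpha$,
it follows that $\bar q(x-\mu_\alpha x_\alpha)\le\bar q(x)$. By induction
on the number of terms, $\bar q(x)\ge\max|\mu_\beta|r_\beta$.

Let $s$ be a seminorm of type at most $\lambda$. Choose vectors
$y_\beta$ ($\beta\in A$) with an $s$-dense span, scaled so that
$s(y_\beta)\le r_\beta$. The linear map $x_\beta\mapsto y_\beta$ on $[A]$
satisfies
$s(\sum\mu_\beta y_\beta)\le\bar q(\sum\mu_\beta x_\beta)\le
q(\sum\mu_\beta x_\beta)$, so it is continuous. By
Proposition~\ref{basic}, $s$ is polar.
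\end{proof}

\begin{theorem}\label{good}
\begin{enumerate}
\item If $E$ and $F$ are strongly polar Banach spaces, not both of type
$\aleph_1$, then $E\otimes F$ is strongly polar.
\item If $\aleph_1$ is good, then the class of strongly polar spaces is
closed under extensions and tensor products.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $q(x\otimes y)\le q_1(x)q_2(y)$. Then the type of $q$ is at
most the larger of the types of $q_1$ and $q_2$. So (1) follows from
Theorem~\ref{sum} if one factor has countable type, and from
Lemma~\ref{large} otherwise.

If $\aleph_1$ is good, then by Lemma~\ref{large} the type of every
continuous seminorm on a strongly polar space is good. This gives (2) for
tensor products. If $D$ is a subspace of $X$, the type of a seminorm on
$X$ is at most the larger of the types of its restriction to $D$ and of
the quotient seminorm on $X/D$. This gives (2) for extensions.
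\end{proof}

To see that the hypothesis of (2) is consistent, we approximate a
functional by finite pieces. This is how Shelah \cite{Sh} applies
Martin's axiom to Whitehead's problem.

\begin{lemma}\label{ma}
If $K$ is separable and $\MA$ holds, then $\aleph_1$ is good.
\end{lemma}

\begin{proof}
Let $K_0$ be a countable dense subfield of $K$. Let $q$ be a seminorm of
type $\aleph_1$, let $q(x)>0$ and let $c>1$. Rescaling $q$, assume that
$q(x)=1$. Choose $x_\alpha$ ($\alpha<\omega_1$) with a dense span, so that
$x_0=x$ and $\dist(x_\alpha,[\alpha])>0$.

A condition is a functional $f$ on $[a]$, where $a\subseteq\omega_1$ is
finite and contains $0$, such that $f(x_0)=1$, $f(x_\alpha)\in K_0$ for
$\alpha\in a$, and $\|f\|<c$. Conditions are ordered by extension. If
$\|f\|<c'\le c$, then $f$ extends to any larger finite set with norm less
than $c'$: use Lemma~\ref{main}, and then move the new values slightly so
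that they lie in $K_0$. So it is enough to prove that the poset is c.c.c.
A filter meeting $\aleph_1$ dense sets will then give $(*)$.

Let $f_\xi$, defined on $[a_\xi]$, be conditions for $\xi<\omega_1$.
After thinning out and reindexing, there are $c'$ and $\sigma>1$ with
$\|f_\xi\|<c'$ for all $\xi$ and $\sigma^2c'<c$. On $[a_\xi\setminus\xi]$
the function $\dist(\cdot,[\xi])$ is a norm. Repeating the choice made in
Proposition~\ref{basic}(3), we find a basis $(w_i)$ of this
finite-dimensional space such that
$$\max_i|\mu_i|\dist(w_i,[\xi])\le
\sigma\dist\Bigl(\sum_i\mu_iw_i,[\xi]\Bigr)$$
for all scalars $\mu_i$. Choose $y_i\in[\xi]$ with
$q(w_i-y_i)\le\sigma\dist(w_i,[\xi])$. Add the supports of the $y_i$ to
$a_\xi$, keeping $\|f_\xi\|<c'$. Now for every $w\in[a_\xi]$ there is
$y\in[a_\xi\cap\xi]$ with $q(w-y)\le\sigma^2\dist(w,[\xi])$.

By Fodor's lemma there are $\xi<\eta$ such that $a_\xi\subseteq\eta$,
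$a_\xi\cap\xi=a_\eta\cap\eta=R$, and $f_\xi$ and $f_\eta$ agree on $[R]$.
Let $f$ be their common linear extension. Given $v\in[a_\xi]$ and
$w\in[a_\eta]$, choose $y\in[R]$ with
$$q(w-y)\le\sigma^2\dist(w,[\eta])\le\sigma^2q(v+w).$$
Then also $q(v+y)\le\sigma^2q(v+w)$, and so
$$|f(v+w)|\le\max\bigl(|f_\xi(v+y)|,|f_\eta(w-y)|\bigr)
\le\sigma^2c'q(v+w).$$
Hence $f$ is a condition.
\end{proof}

Combining Theorems~\ref{counter} and~\ref{good} with Lemma~\ref{ma}, we
obtain the independence result.

\begin{corollary}
If ZFC is consistent, then it neither proves nor refutes the statement
``a space $X$ over $\Cp$ is strongly polar whenever it has a subspace $D$
such that $D$ and $X/D$ are strongly polar''. The same is true of this
statement restricted to Banach spaces $X$ and one-dimensional $D$.
\end{corollary}

\begin{thebibliography}{9}

\bibitem{Ha} A. Hajnal, Proof of a conjecture of S. Ruziewicz, {\em Fund.
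Math.} 50 (1961), 123--128.

\bibitem{In} A. W. Ingleton, The Hahn--Banach theorem for
non-Archimedean-valued fields, {\em Proc. Cambridge Philos. Soc.} 48
(1952), 41--45.

\bibitem{LT} J. Lopez-Abad and S. Todorcevic, Generic Banach spaces and
generic simplexes, {\em J. Funct. Anal.} 261 (2011), 300--386.

\bibitem{MS} A. H. Mekler and S. Shelah, Every coseparable group may be
free, {\em Israel J. Math.} 81 (1993), 161--178.

\bibitem{PS} C. Perez-Garcia and W. H. Schikhof, {\em Locally Convex
Spaces over Non-Archimedean Valued Fields}, Cambridge University Press,
2010.

\bibitem{vR} A. C. M. van Rooij, {\em Non-Archimedean Functional
Analysis}, Marcel Dekker, 1978.

\bibitem{Sch} W. H. Schikhof, Locally convex spaces over nonspherically
complete valued fields I--II, {\em Bull. Soc. Math. Belg. S\'er. B} 38
(1986), 187--224.

\bibitem{Sh} S. Shelah, Infinite abelian groups, Whitehead problem and
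some constructions, {\em Israel J. Math.} 18 (1974), 243--256.

\end{thebibliography}

\end{document}
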